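\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\Z}{{\mathbf Z}}
\newcommand{\Q}{{\mathbf Q}}
\newcommand{\C}{{\mathbf C}}
\newcommand{\E}{{\mathbf E}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\gal}{\operatorname{Gal}}
\newcommand{\lcm}{\operatorname{lcm}}
\newcommand{\var}{\operatorname{Var}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\Ss}{\mathcal{S}}

\title[The typical order of integer matrices]{On the typical order of integer matrices modulo integers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $A$ be a nonsingular integer matrix, of any size, with an eigenvalue
that is not a root of unity. Under the Generalized Riemann Hypothesis we
show that the order of $A$ modulo $N$ exceeds $N^{\kappa-\epsilon}$ for
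almost all $N$, where $\kappa=1$ if $A$ is diagonalizable and $\kappa=2$
otherwise. The exponent is optimal for every $A$, and there are two kinds
of behaviour at the threshold. Either the logarithm of
$N^\kappa/\ord_N(A)$ obeys a Gaussian law that does not depend on $A$, or
the proportion of $N$ with $\ord_N(A)\le N^{\kappa+\delta}$ has order of
magnitude $\delta^{1-s}$ for an explicit rational number $s<1$. Integers
and hyperbolic elements of $SL_2(\Z)$ are of the first kind, and their
order is almost always within a factor $(\log\log\log N)^\epsilon$ of the
natural upper bound.
\end{abstract}

\maketitle

\section{Introduction}

For a nonsingular $d\times d$ integer matrix $A$ and a positive integer
$N$, let $\ord_N(A)$ denote the order of $A$ modulo the largest divisor of
$N$ that is coprime to $\det A$. When $d=1$ this is the multiplicative order
of an integer $b$, the subject of Artin's conjecture. Hooley \cite{hooley}
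deduced that conjecture from the Generalized Riemann Hypothesis (GRH), and
Erd\H{o}s and Murty \cite{em} showed, also on GRH, that for $|b|>1$ the order
$\ord_p(b)$ is close to $p$ for almost all primes $p$.

How large is the order for a typical composite modulus? Motivated by quantum
ergodicity for toral automorphisms \cite{kr}, Kurlberg \cite{kurlberg}
proved on GRH that
\begin{equation}\label{e:kurlberg}
\ord_N(A)\gg N^{1-\epsilon}\quad\text{for almost all $N$}
\end{equation}
when $A$ is an integer $b\ne0,\pm1$ or a hyperbolic element of $SL_2(\Z)$.
For integers, Li and Pomerance \cite{lp} replaced $N^{-\epsilon}$ by
$(\log N)^{-(1+o(1))\log\log\log N}$; see also \cite{kp}. This matches the
first term in the normal order of Carmichael's function $\lambda(N)$, found by
Erd\H{o}s, Pomerance and Schmutz \cite{eps}.

For $d\ge3$ there is a new obstacle. If the characteristic polynomial of
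$A\in SL_3(\Z)$ is irreducible modulo $p$, then $\ord_p(A)$ divides
$p^2+p+1$, while Hooley's method only controls prime factors up to about
$p^{1/2}$. The closest work we know of is that of J\"arviniemi \cite{jar}.
Building on Roskam \cite{roskam}, he treats reductions of degree two, and
groups with several independent generators in degrees three, four and six.
We know of no earlier proof of \eqref{e:kurlberg} even for the Tribonacci
matrix.

We extend \eqref{e:kurlberg} to all dimensions and find its sharp form.
Throughout, \emph{$A$ is a nonsingular integer matrix with an eigenvalue
that is not a root of unity}. Put $\kappa=1$ if $A$ is diagonalizable over
$\C$, and $\kappa=2$ if it is not.

\begin{thm}\label{t:all}
Assume GRH. For $0<\epsilon\le1$,
$$
|\{N\le x:\ord_N(A)<N^{\kappa-\epsilon}\}|
\ll_A\frac{x(\log\log x)^2}{\epsilon\log x}.
$$
\end{thm}

What happens near $N^\kappa$ is governed by one invariant. Let $L$ be the
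splitting field of the characteristic polynomial, let $G=\gal(L/\Q)$, and let
$\Gamma\subset L^\times$ be the group generated by the eigenvalues. Call
$\sigma\in G$ \emph{scalar} if it acts on $V=\Gamma\otimes\Q$ as $1$ or as
$-1$. Let $s\in(0,1]$ be the proportion of scalar elements in $G$.

\begin{thm}\label{t:threshold}
Assume GRH, and let $s<1$. For $0<\delta\le1$ and $x\ge x_0(A,\delta)$,
$$
|\{N\le x:\ord_N(A)\le N^{\kappa+\delta}\}|\asymp_A\delta^{1-s}x.
$$
In particular, $\ord_N(A)>N^{\kappa+\delta(N)}$ for almost all $N$ whenever
$\delta(N)\to0$, and this fails for every constant $\delta>0$.
\end{thm}

For instance, $s=1/d!$ if $A\in SL_d(\Z)$, $d\ge3$ and $G=S_d$. So the
Tribonacci sequence has period greater than $N$ modulo almost all $N$, and
period at most $N^{1+\delta}$ for a proportion $\asymp\delta^{5/6}$ of the
moduli.

We have $s=1$ exactly when the eigenvalues of some power of $A$ are all
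rational, or are all units in one real quadratic field. This includes the
cases considered in \cite{kurlberg}. Let $\chi$ be the constant function $1$ in
the first case, and the character of the quadratic field in the second. Put
$$
\lambda_\chi(N)=\lcm\{p^{a-1}(p-\chi(p)):p^a\,\|\,N\}.
$$
For $\chi=1$ this is $\lambda(N)$ or $2\lambda(N)$. If $s=\kappa=1$ then
$\ord_N(A)\ll_A\lambda_\chi(N)$ for all $N$, and this bound is nearly attained.

\begin{thm}\label{t:index}
Assume GRH, and let $s=1$. For every $\epsilon>0$ and almost all $N$,
$$
\ord_N(A)\ge\frac{\lambda_\chi(N)}{(\log\log\log N)^{\epsilon}}.
$$
\end{thm}

\begin{thm}\label{t:clt}
Assume GRH, and let $s=1$. Put $y=\log\log x$ and
$$
c_0=-1+\sum_{q\ \mathrm{prime}}\frac{\log q}{(q-1)^2}=0.2269\ldots
$$
If $N\le x$ is chosen uniformly at random and $x\to\infty$, then
$$
\frac{\log\big(N^\kappa/\ord_N(A)\big)-y\log y-c_0y}{\sqrt{3y/2}\,\log y}
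$$
converges in distribution to a standard normal variable.
\end{thm}

{\em Remarks:}
By Theorems \ref{t:threshold} and \ref{t:clt}, the exponent $\kappa$ is
optimal for every $A$. The excluded matrices have a unipotent power, so
they either have finite order or satisfy $\ord_N(A)\asymp N$. The constant
$c_0$ is the one that occurs for $\lambda(N)$ in \cite{eps}.

Here GRH is the Riemann hypothesis for all Dedekind zeta functions. Proofs
of it have recently been announced; see \cite[Theorem 1.1]{liu} and the work
of Alp\"oge and of OpenAI discussed there. We have not checked them and keep
GRH as a hypothesis. If they are correct, all four theorems are
unconditional.

We do not determine the true size of $\ord_p(A)$ when the Frobenius element
is not scalar. That would require a form of Artin's conjecture in higher
residue degree, and this is why Theorem \ref{t:threshold} is not an
asymptotic formula. Nor do we claim that the factor in Theorem
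\ref{t:index} is the smallest possible.

To get past the obstacle above, we use that an algebraic number determines
its Frobenius conjugates modulo a prime. This makes a certain
interpolation determinant divisible by a high power of each prime at which
the order is small. Such determinants, and the zero estimate that shows ours
is nonzero, come from transcendence theory \cite{laurent,masser,philippon}.
For divisors of $p^2+p+1$ the method just reaches the size $p$, and a sieve
argument takes us beyond it. The proof of Theorem \ref{t:index} starts from
the idea of Li and Pomerance \cite{lp} of examining the primes $p\mid N$ for
which $p-1$ contains the highest power of a given prime.

\section{Preliminaries}

\subsection{Notation}

The letters $p,q,\ell$ denote primes, $\Lambda$ is the von Mangoldt function,
$\Phi_e$ is the $e$-th cyclotomic polynomial, and $\zeta_k$ is a primitive
$k$-th root of unity. We write $t_+=\max(t,0)$ and $\log^+t=(\log t)_+$. The
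parameter $x$ is large, and $y=\log\log x$. ``Almost all $N\le x$'' allows
$o(x)$ exceptions. Implied constants may depend on $A$.

A prime is \emph{good} if it exceeds a sufficiently large constant depending
on $A$. In particular, good primes are unramified in $L$ and do not divide
$\det A$. Let $N_0$ be the product of the distinct good primes dividing $N$.
Then
\begin{equation}\label{e:N0}
\sum_{N\le x}\log\frac N{N_0}\ll x,\qquad
\ord_{N_0}(A)\le\ord_N(A)\ll\frac N{N_0}\ord_{N_0}(A),
\end{equation}
the last bound because $\ord_{p^a}(A)$ divides $p^{a-1}\ord_p(A)$.

We use two standard sieve bounds (see \cite{hr}). For a prime power $k$, an
integer $a$ and $P\ge1$, the Brun--Titchmarsh inequality, applied to the
primes above $2k$, gives
\begin{equation}\label{e:bt}
\sum_{\substack{P\le p\le x\\ p\equiv a\bmod k}}\frac1p\ll\frac1P+\frac yk.
\end{equation}
For any set $\Ss$ of primes not exceeding $X$,
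\begin{equation}\label{e:sieve}
|\{N\le X:p\nmid N\text{ for all }p\in\Ss\}|
\ll X\exp\Big(-\sum_{p\in\Ss}\frac1p\Big).
\end{equation}

\subsection{Frobenius elements and cyclotomic factors}

Choose one element $\sigma$ from each conjugacy class of $G$. Let $\PP_\sigma$
be the set of good primes with that Frobenius class. For $p\in\PP_\sigma$ fix
a prime $\pp\mid p$ of $L$ with Frobenius element $\sigma$. We call $p$ scalar
if $\sigma$ is scalar. We now split the order according to cyclotomic values
at $p$; compare \cite{gras,jar}.

Let $w$ be the number of roots of unity in $\Gamma$. The group
$\Gamma_0=\Gamma^w$ is free abelian, stable under $G$, and of finite index in
$\Gamma$. Write the characteristic polynomial of $\sigma$ on $V$ as
$\prod_e\Phi_e^{m_e}$, and say that $e$ \emph{occurs} if $m_e\ge1$. Some $e$
occurs, as $V\ne0$. For each such $e$ put
$$
\Gamma_e=\{\gamma\in\Gamma_0:\gamma^{\Phi_e(\sigma)}=1\},\qquad
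r_e(p)=|\Gamma_e\bmod\pp|.
$$
The group $\Gamma_e$ has rank $m_e\phi(e)$. Since
$\sigma\gamma\equiv\gamma^p\bmod\pp$, the quotient
$$
i_e(p)=\Phi_e(p)/r_e(p)
$$
is an integer.

\begin{lem}\label{l:structure}
Let $p\in\PP_\sigma$. Then $\ord_p(A)$ divides $p(p^{|G|}-1)$ and is divisible
by each $p^{\kappa-1}r_e(p)$. Moreover
$$
\ord_p(A)\gg p^{\kappa-1}\prod_{e\ \mathrm{occurs}}r_e(p).
$$
If $\sigma$ is scalar, then only one $e$ occurs, it is $1$ or $2$, and
$\ord_p(A)$ divides $wp^{\kappa-1}r_e(p)$.
\end{lem}

\begin{proof}
Conjugate $A$ to Jordan form over $L$. For good $p$ the conjugation can be
reduced modulo $\pp$, and $p>d$. Hence
$\ord_p(A)=p^{\kappa-1}|\Gamma\bmod\pp|$. The second factor divides
$p^{|G|}-1$ and is a multiple of each $r_e(p)$. For $e\ne e'$, the greatest
common divisor of $r_e(p)$ and $r_{e'}(p)$ divides the resultant of $\Phi_e$
and $\Phi_{e'}$, which gives the lower bound. In the scalar case
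$\Gamma_e=\Gamma^w$, and $\Gamma\bmod\pp$ is cyclic.
\end{proof}

\subsection{Kummer extensions and the Chebotarev density theorem}

We quote three facts. Let $E/F$ be a Galois extension of number fields of
degree $n_0$, and write $D_E,D_F$ for the absolute values of the
discriminants. On GRH, the number of primes of $F$ of norm at most $x$ with
a given Frobenius class $C$ is
\begin{equation}\label{e:cheb}
\ll\frac{|C|}{n_0}\Big(\pi(x)+x^{1/2}\big(\log D_E+[E:\Q]\log x\big)\Big);
\end{equation}
see \cite[Th\'eor\`eme 4]{serre}. By \cite[\S1]{serre},
\begin{equation}\label{e:disc}
\frac{\log D_E}{[E:\Q]}\le\frac{\log D_F}{[F:\Q]}+\log n_0+\sum_p\log p,
\end{equation}
where $p$ runs over the primes below those that ramify in $E/F$. Finally, if
$\gamma_1,\dots,\gamma_n\in L^\times$ are fixed and multiplicatively
independent, then (see \cite{ps})
\begin{equation}\label{e:kummer}
[L(\zeta_k,\gamma_1^{1/l},\dots,\gamma_n^{1/l}):L(\zeta_k)]\gg l^n
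\quad\text{uniformly for }l\mid k.
\end{equation}

Let $\rho(k)$ be the number of roots of $\Phi_e$ modulo $k$. It is
multiplicative, bounded on prime powers, and has mean value $1$ on the primes.
The usual upper bound for sums of multiplicative functions gives
$\sum_{k\le t}\rho(k)k/\phi(k)\ll t$, and so
\begin{equation}\label{e:rho}
\sum_{k>t}\frac{\rho(k)}{k\phi(k)}\ll\frac1t.
\end{equation}

\begin{lem}\label{l:cheb}
Assume GRH. If $e$ occurs and $l\mid k$, the number of $p\le x$ in
$\PP_\sigma$ with $k\mid\Phi_e(p)$ and $l\mid i_e(p)$ is
$$
\ll\rho(k)\Big(\frac{\pi(x)}{l\phi(k)}+x^{1/2}\log(kx)\Big).
$$
\end{lem}

\begin{proof}
Fix $\gamma\ne1$ in $\Gamma_e$ and put $n=\phi(e)$. It suffices to count the
primes $p\equiv\nu\bmod k$, for one integer $\nu$ with $k\mid\Phi_e(\nu)$.
Write
$$
\Phi_e(X)=(X-\nu)h(X)+\Phi_e(\nu),
$$
put $\beta=\gamma^{h(\sigma)}$, and choose $\xi$ with $\xi^l=\beta$. Let $F$ be
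the fixed field of $\sigma$ in $L$, and let $E=L(\zeta_k,\xi)$. We have
$\sigma\beta=\beta^\nu\gamma^{-\Phi_e(\nu)}$, so
$\xi'=\xi^\nu\gamma^{-\Phi_e(\nu)/l}\in E$ is an $l$-th root of $\sigma\beta$.
Therefore $E/F$ is Galois.

The numbers $\gamma,\sigma\gamma,\dots,\sigma^{n-1}\gamma$ are multiplicatively
independent. As $h$ is monic of degree $n-1$, replacing the last of them by
$\beta$ does not change the group they generate. Thus \eqref{e:kummer} gives
$[E:L(\zeta_k)]\gg l$, and $[E:F]\asymp l\phi(k)$. Only primes dividing
$kD_L\det A$ ramify in $E$, so $\log D_E\ll[E:F]\log(2k)$ by \eqref{e:disc}.

Let $p$ be one of the primes being counted; note that $p\nmid k$. The prime
$\pp\cap F$ has norm $p$, and $\pp$ is the only prime of $L$ above it. Let
$\mathfrak P$ be any prime of $E$ above it, with Frobenius element $\tau$.
Then $\tau|_L=\sigma$, $\tau\zeta_k=\zeta_k^\nu$, and $\tau\xi=\omega\xi'$ with
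$\omega^l=1$. Modulo $\mathfrak P$,
$$
\omega\equiv\xi^{p-\nu}\gamma^{\Phi_e(\nu)/l}
\equiv\gamma^{(h(p)(p-\nu)+\Phi_e(\nu))/l}=\gamma^{\Phi_e(p)/l}\equiv1,
$$
because $l\mid i_e(p)$. Hence $\omega=1$, and $\tau$ depends on neither $p$ nor
$\mathfrak P$. Now apply \eqref{e:cheb} with $C=\{\tau\}$.
\end{proof}

\subsection{Prime factors of quadratic values at primes}

The next proof passes from roots of quadratic congruences to Kloosterman
sums, as in Hooley's work \cite{hooley2}. Weil's bound has the following
well-known consequence (see \cite{shp}). If $(v,b)=1$, the number of integer
points in a box $I\times J$ with $u_1u_2\equiv v\bmod b$ is
\begin{equation}\label{e:hyperbola}
\frac{\phi(b)}{b^2}|I||J|
+O_\epsilon\Big(b^{1/2+\epsilon}\Big(1+\frac{|I|}b\Big)
\Big(1+\frac{|J|}b\Big)\Big).
\end{equation}

\begin{lem}\label{l:quadratic}
Let $\phi(e)=2$ and $x^{9/10}\le Q\le x^{11/10}$. There are $O(x/\log^2x)$
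pairs of primes $p\le x$, $Q<q\le2Q$ with $q\mid\Phi_e(p)$.
\end{lem}

\begin{proof}
Write $\Phi_e(X)=X^2-tX+1$, and let $\zeta$ be its root in the upper half
plane. The ideal $(q,p-\zeta)$ of the principal ideal domain $\Z[\zeta]$ has
norm $q$. Let $a+b\zeta$ be a generator with largest imaginary part. Then
$$
q=a^2+tab+b^2,\qquad b\asymp Q^{1/2},\qquad a\ll Q^{1/2}.
$$
Write $p-\zeta=(a+b\zeta)(c+g\zeta)$ with $c,g\in\Z$, so that
$g\ll xQ^{-1/2}$. Multiplying by $a+b\bar\zeta$ and comparing coefficients of
$\zeta$, we find
$$
bp=-(a+gq).
$$
So $(a,b,g)$ determines $(p,q)$. Since $(a,b)=1$, we also get
$ag\equiv-1\bmod b$.

Fix $b$, and consider all pairs $(a,g)$ with $ag\equiv-1\bmod b$,
$|a|\le CQ^{1/2}$ and $|g|\le CxQ^{-1/2}$, for a suitable constant $C$. Let
$k\bar k\equiv1\bmod b$. If $a=a_0+ka'$ and $g=g_0+kg'$, the congruence becomes
$(a'+a_0\bar k)(g'+g_0\bar k)\equiv-\bar k^2\bmod b$. By \eqref{e:hyperbola},
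each of the $k^2$ classes modulo $k$ therefore contains
$$
X_b/k^2+O(x^{1/3})
$$
pairs, where $X_b=4C^2x\phi(b)/b^2$.

Regard $q$ as a polynomial in $a$, and sift the values of $q(a+gq)$ by the
primes $\ell\le x^{1/1000}$ that do not divide $6b$. A pair that comes from
primes $p,q$ survives, since the value is then $-bpq$ and $p\gg Q^{1/2}$. The
proportion of classes modulo $\ell$ on which $q(a+gq)\ne0$ is
$(1-\rho(\ell)/\ell)(1-1/\ell)$, and the remainder for a modulus $k$ is
$O(k^2x^{1/3})$. By Selberg's sieve the number of survivors is
$$
\ll\frac{X_b}{\log^2x}\Big(\frac b{\phi(b)}\Big)^3+x^{7/20}
\ll\frac x{b\log^2x}\Big(\frac b{\phi(b)}\Big)^2+x^{7/20}.
$$
Summing over $b\asymp Q^{1/2}$ proves the lemma.
\end{proof}

\section{The order modulo primes}

We begin with a zero estimate. It is a special case of those in
\cite{masser,philippon}, and we include the standard proof. For a subset
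$\Sigma$ of a group, $\Sigma(k)$ denotes the set of products of $k$ elements
of $\Sigma$, with $\Sigma(0)=\{1\}$.

\begin{lem}\label{l:zero}
Let $H$ be a subgroup of $(\C^\times)^n$ on which every character
$z\mapsto z_1^{a_1}\cdots z_n^{a_n}$ with $a\in\Z^n\setminus\{0\}$ is
injective. Let $D\ge1$, and let $\Sigma\subset H$ be finite, with
$1\in\Sigma$ and $|\Sigma|>D^n$. Then no nonzero polynomial of degree at most
$D$ vanishes on $\Sigma(n)$.
\end{lem}

\begin{proof}
Suppose that $P$ does, and put
$$
Z_k=\{z\in(\C^\times)^n:P(hz)=0\text{ for all }h\in\Sigma(k)\}.
$$
Then $Z_0\supset\dots\supset Z_n\ni1$ and $\dim Z_0<n$, so
$\dim Z_k=\dim Z_{k+1}$ for some $k<n$. Let $W$ be a component of $Z_{k+1}$ of
this dimension. For $h\in\Sigma$ the translate $hW$ lies in $Z_k$, so it is a
component of $Z_k$. The stabilizer of $W$ is a proper algebraic subgroup, and
hence lies in the kernel of a nontrivial character. Thus the translates are
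distinct.

However, $Z_k$ has at most $D^n$ components. Indeed, if we impose its
equations one at a time, B\'ezout's theorem shows that the sum of
$\deg(W')D^{\dim W'}$ over the components $W'$ never increases, and this sum
starts at $D^n$. This is a contradiction.
\end{proof}

For $\phi(e)=1$ the next bound is classical \cite{matthews}. The classical
argument gives the exponent $1+1/(mn)$ in general, and we need an exponent
that is at most $1$ when $n\ge2$.

\begin{lem}\label{l:det}
Suppose that $e$ occurs, and put $n=\phi(e)$ and $m=m_e$. For $R\ge1$,
$$
\sum_{\substack{p\in\PP_\sigma\\ r_e(p)\le R}}\log p\ll R^{(m+1)/(mn)}.
$$
\end{lem}

\begin{proof}
Embed $\Gamma_e$ in $(\C^\times)^n$ by
$\iota(\gamma)=(\gamma,\sigma\gamma,\dots,\sigma^{n-1}\gamma)$. A nontrivial
character sends $\iota(\gamma)$ to $\gamma^{h(\sigma)}$, where $h\in\Z[X]$ is
nonzero and of degree less than $n$. This map is injective, since $h$ is
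coprime to $\Phi_e$ and $\Gamma_e$ is torsion free.

Let $D\ge1$ be the least integer with $M:=\binom{D+n}{n}\ge2R$, so that
$D\ll R^{1/n}$. Put $S=\lfloor D^{1/m}\rfloor$. Fix a basis
$\gamma_1,\dots,\gamma_{mn}$ of $\Gamma_e$, and let $\Sigma$ consist of the
points $\iota(\prod_j\gamma_j^{a_j})$ with $0\le a_j\le S$. Then
$|\Sigma|=(S+1)^{mn}>D^n$.

Form the matrix whose rows list the values of the $M$ monomials of degree at
most $D$ at the points of $\Sigma(n)$. By Lemma \ref{l:zero} it has a nonzero
$M\times M$ minor. Each entry is a product of $O(DS)$ of the fixed numbers
$\sigma^i\gamma_j$, and these are integral away from $\det A$. Multiply all
entries by one power of $\det A$, with exponent $O(DS)$, that makes them
integral. The minor becomes a nonzero algebraic integer $\Delta$ with
$$
\log|N_{L/\Q}(\Delta)|\ll\log M!+MDS\ll MDS.
$$

Now let $p\in\PP_\sigma$ satisfy $r_e(p)\le R$. Since
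$\iota(\gamma)\equiv(\gamma,\gamma^p,\dots,\gamma^{p^{n-1}})\bmod\pp$, the rows
fall into at most $R\le M/2$ classes modulo $\pp$. Subtract one row of each
class from the other rows of that class. At least $M/2$ rows become divisible
by $\pp$, so $p^{\lceil M/2\rceil}$ divides $N_{L/\Q}(\Delta)$. The sum in the
lemma is therefore $\ll DS\ll R^{(m+1)/(mn)}$.
\end{proof}

The small prime factors of $i_e(p)$ are handled by Hooley's method, arranged
as in \cite{kurlberg,kp}. Let $i_e^*(p)$ be the largest divisor of $i_e(p)$
that has no prime factor above $x^{1/2}\log x$.

\begin{lem}\label{l:hooley}
Assume GRH. If $e$ occurs and $1\le t\le\log x$, then
$$
|\{p\le x,\ p\in\PP_\sigma:i_e^*(p)>t\}|\ll\frac{\pi(x)}t+\frac{xy}{\log^2x}.
$$
\end{lem}

\begin{proof}
{\em First step:} Suppose that $q\mid i_e(p)$ for a prime $q$ with
$x^{1/2}/\log^2x<q\le x^{1/2}\log x$. Then $p$ lies in one of $O(1)$ classes
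modulo $q$. By Brun--Titchmarsh the number of such $p$ is
$\ll\pi(x)\sum_q1/q\ll xy/\log^2x$.

{\em Second step:} Suppose that $q\mid i_e(p)$ for a prime $q$ with
$t<q\le x^{1/2}/\log^2x$. Summing Lemma \ref{l:cheb} with $k=l=q$ gives
$O(\pi(x)/t+x/\log^2x)$ such $p$.

{\em Third step:} In the remaining case $i_e^*(p)$ has no prime factor above
$t$, so it has a divisor $k\in(t,t^2]$. By Lemma \ref{l:cheb} with $l=k$ and
by \eqref{e:rho}, the number of such $p$ is $O(\pi(x)/t+x^{1/2}\log^3x)$.
\end{proof}

\begin{prop}\label{p:primes}
Assume GRH. If $e$ occurs and $1\le t\le\log x$, then
$$
|\{p\le x,\ p\in\PP_\sigma:r_e(p)<p/t\}|\ll\frac{\pi(x)}t+\frac{xy}{\log^2x}.
$$
The same bound holds for the number of $p\le x$ with $\ord_p(A)<p^\kappa/t$.
\end{prop}

\begin{proof}
If $\phi(e)\ge2$, the exponent in Lemma \ref{l:det} is at most $1$. Taking
$R=x/t$ bounds the count by $x^{1/2}+O(x/(t\log x))$.

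If $\phi(e)=1$, the exponent is at most $2$, so only $O(x/\log^2x)$ primes have
$r_e(p)\le2x^{1/2}/\log x$. The other primes being counted satisfy
$i_e^*(p)=i_e(p)>t/2$. We may assume that $t\ge2$, and Lemma \ref{l:hooley}
applies.

The last assertion follows from Lemma \ref{l:structure}.
\end{proof}

At primes that are not scalar, the order usually exceeds $p^\kappa$ by a power
of $p$. It matters for Theorem \ref{t:threshold} that the next bound is linear
in $\eta$.

\begin{prop}\label{p:gain}
Assume GRH, and let $y/\log x\le\eta\le1$. The number of good primes $p\le x$
that are not scalar and satisfy $\ord_p(A)\le p^\kappa x^\eta$ is
$O(\eta\pi(x))$.
\end{prop}

\begin{proof}
We may assume that $\eta\le1/100$, and we may discard $O(xy/\log^2x)$ primes.
Fix $\sigma$, not scalar. By Proposition \ref{p:primes} and Lemma
\ref{l:hooley} we can suppose that
$$
p>x/\log x,\qquad r_e(p)\ge p/\log x,\qquad i_e^*(p)\le\log x
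$$
for every $e$ that occurs. Lemma \ref{l:structure} gives
$\prod_er_e(p)\ll x^{1+\eta}$, so only one $e$ can occur. As $\sigma$ has finite
order and is not scalar, $n=\phi(e)$ is even.

If $(n,m_e)\ne(2,1)$, the exponent in Lemma \ref{l:det} is at most $3/4$, and
there are $O(x^{4/5})$ such primes. If $(n,m_e)=(2,1)$, then
$$
x^{1-\eta}/\log^3x\ll i_e(p)/i_e^*(p)\ll x\log x.
$$
All prime factors of this quotient exceed $x^{1/2}\log x$, so it is a prime
$q$. Since $\log x\le x^\eta$, we have $x^{1-5\eta}<q\le x^{1+2\eta}$. Cover this
range by $O(\eta\log x)$ dyadic intervals and apply Lemma \ref{l:quadratic}.
\end{proof}

\section{Proof of Theorems \ref{t:all} and \ref{t:threshold}}

The order modulo $N_0$ is the least common multiple of the orders modulo its
prime factors. We first compare it with their product. Put
$$
B_1(N)=\log\frac{\prod_{p\mid N_0}\ord_p(A)}{\ord_{N_0}(A)},\qquad
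B_2(N)=\sum_{p\mid N_0}\log^+\frac{p^\kappa}{\ord_p(A)},
$$
and $B(N)=B_1(N)+B_2(N)+\kappa\log(N/N_0)$. All three terms are nonnegative,
and
\begin{equation}\label{e:main}
\log\frac{\ord_N(A)}{N^\kappa}\ge
\sum_{p\mid N_0}\log^+\frac{\ord_p(A)}{p^\kappa}-B(N).
\end{equation}

\begin{lem}\label{l:B}
On GRH, $\sum_{N\le x}B(N)\ll xy^2$.
\end{lem}

\begin{proof}
Let $\Psi(X)=X(X^{|G|}-1)$. This polynomial has $O(1)$ roots modulo any prime
power, and $\ord_p(A)\mid\Psi(p)$. Hence $B_1(N)$ is at most the sum of
$\log\gcd(\Psi(p),\Psi(p'))$ over the pairs of primes $p<p'$ dividing $N$.
Summing over $p'$ by \eqref{e:bt}, we get
\begin{align*}
\sum_{N\le x}B_1(N)
&\ll x\sum_{p\le x}\frac1p\sum_{k\mid\Psi(p)}\Lambda(k)\Big(\frac1p+\frac yk\Big)\\
&\ll x+xy\sum_{p\le x}\frac1p\sum_{q\mid\Psi(p)}\frac{\log q}q.
\end{align*}
In the last double sum, the terms with $q>p$ contribute
$\ll\sum_p(\log p)/p^2\ll1$. By \eqref{e:bt} with $P=k=q$, the other terms
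contribute $\ll y\sum_q(\log q)/q^2\ll y$. This deals with $B_1$.

Next, integrate the last bound of Proposition \ref{p:primes} against $dt/t$
over $1\le t\le x^\kappa$, using its value at $t=\log x$ for larger $t$. This
gives
$$
\sum_{p\le x}\log^+\frac{p^\kappa}{\ord_p(A)}\ll y\pi(x),
$$
and partial summation yields $\sum_{N\le x}B_2(N)\ll xy^2$. The third term is
covered by \eqref{e:N0}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:all}]
If $N>x^{1/2}$ and $\ord_N(A)<N^{\kappa-\epsilon}$, then
$B(N)>\frac\epsilon2\log x$ by \eqref{e:main}. Now use Lemma \ref{l:B}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:threshold}]
{\em The upper bound:} We may assume that $\delta<1/2$. Let $\Ss$ be the set
of good primes $p\in(x^{2\delta},x]$ that are not scalar and satisfy
$\ord_p(A)>p^\kappa x^{2\delta}$. By Lemma \ref{l:B}, almost all $N\le x$ have
$B(N)\le\delta\log x$. If such an $N$ has $\ord_N(A)\le N^{\kappa+\delta}$, then
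by \eqref{e:main} it has no prime factor in $\Ss$.

For $x^{2\delta}\le t\le x$, apply Proposition \ref{p:gain} with $t$ in place of
$x$ and with $\eta=2\delta\log x/\log t$. It shows that $\Ss$ omits only
$O(\delta t\log x/\log^2t)$ of the primes in $(x^{2\delta},t]$ that are not
scalar. The sum of the reciprocals of all the omitted primes is thus
$$
\ll1+\delta\log x\int_{x^{2\delta}}^x\frac{dt}{t\log^2t}\ll1.
$$
By the Chebotarev density theorem,
$\sum_{p\in\Ss}1/p=(1-s)\log(1/\delta)+O(1)$. The upper bound follows from
\eqref{e:sieve}.

{\em The lower bound:} Consider the good primes in a fixed union of Frobenius
classes, of density $\alpha>0$. By the theorems of Chebotarev and Wirsing
\cite{wirsing}, there are $\asymp X(\log X)^{\alpha-1}$ squarefree products of
such primes up to $X$.

Take squarefree integers $N=ab\le x$ composed of good primes, where the primes
dividing $a$ are scalar, those dividing $b$ are not, and
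$b\le x^{\delta/(2d^2)}$. Their number is
$$
\gg x(\log x)^{s-1}\sum_b\frac1b\gg x(\log x)^{s-1}(\delta\log x)^{1-s}
=\delta^{1-s}x.
$$
Lemma \ref{l:structure} gives
$\ord_a(A)\le wa^{\kappa-1}\prod_{p\mid a}(p+1)\ll a^\kappa\log x$, and trivially
$\ord_b(A)\le b^{d^2}\le x^{\delta/2}$. So $\ord_N(A)\le N^{\kappa+\delta}$ once
$N>x^{3/4}$ and $x$ is large.
\end{proof}

\section{Proof of Theorems \ref{t:index} and \ref{t:clt}}

From now on $s=1$, so $G$ acts on $\Gamma_0$ through a character
$G\to\{\pm1\}$. If the character is trivial, then $\Gamma_0\subset\Q$.
Otherwise the $w$-th powers of the eigenvalues are integers of norm one in a
quadratic field. This field is real, since one of them has infinite order.
In both cases the associated Dirichlet character is $\chi$, and $\chi$ is
even.

Put $n_p=p-\chi(p)$. For good $p$ the one index $e$ that occurs has
$\Phi_e(p)=n_p$, and we write $r(p)$ and $i(p)$ for $r_e(p)$ and $i_e(p)$. Set
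$$
R(N)=\lcm\{r(p):p\mid N_0\},\qquad z=x^{1/y},\qquad T=\log y.
$$

For $k\ge3$, the condition $k\mid n_p$ has indicator function
$$
\tfrac12(1+\chi(p))\mathbf 1_{p\equiv1\bmod k}
+\tfrac12(1-\chi(p))\mathbf 1_{p\equiv-1\bmod k}.
$$
Because $\chi$ is even, it selects $O(1)$ residue classes, to a modulus $O(k)$,
of total density $1/\phi(k)$. The same is clear for $k=2$. By \cite{pom}, the
sum of $1/p$ over the primes $p\le t$ in a reduced class modulo $m$, with
least prime $p_1$, is $(\log\log t+O(\log 2m))/\phi(m)+O(1/p_1)$. Here
$p_1\ge k-1$, so uniformly for $k\ge2$ and $t\ge3$,
\begin{equation}\label{e:mertens}
\sum_{\substack{p\le t\ \mathrm{good}\\ k\mid n_p}}\frac1p
=\frac{\log\log t+O(\log k)}{\phi(k)}.
\end{equation}

\subsection{The index}

A prime $q$ has its best chance of dividing $\lambda_\chi(N)/R(N)$ when some
power of $q$ is close to $y$. We measure this by
$$
W(q)=\sum_{j\ge1}\exp(-|T-j\log q|)\ll1.
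$$

\begin{lem}\label{l:W}
For fixed $0<\eta<1$, the sum $\sum_{q>T^\eta}W(q)/q$ tends to zero as
$T\to\infty$.
\end{lem}

\begin{proof}
{\em The range $q>T^2$:} The terms with $j>T$ contribute
$O(\exp(T)T^{-2T})$. Let $j\le T$, and let $h$ be an integer. The primes
$q>T^2$ with $h\le j\log q<h+1$ lie in an interval starting at $X=\exp(h/j)$
and of length $\asymp X/j$. If there are any, then $j\ll h/\log T$ and
$X/j\gg X^{1/2}$. By Brun--Titchmarsh the sum of their reciprocals is then
$\ll1/(j\log X)=1/h$. So this range contributes
$$
\ll\sum_{h\ge1}\exp(-|T-h|)\frac1h\cdot\frac h{\log T}\ll\frac1{\log T}.
$$

{\em The range $T^\eta<q\le T^2$:} Fix a positive integer $M$, and let
$T^\eta\le Q\le T^2$. Let $v$ run over the integers of $(Q,2Q]$ in one class
modulo $M$. We claim that the numbers $T/\log v$ have discrepancy
$O_{\eta,M}(Q^{-c})$ modulo one, for some $c=c(\eta)>0$.

Choose $j\ge2$ with $Q^{-3/2}\le TQ^{-j}<Q^{-1/2}$; then $j\ll_\eta1$. For
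$1\le h\le Q^{1/10}$, the $j$-th derivative of $hT/\log v$ has size
$\mu=hT/(Q^j\log^2Q)$, which lies between $Q^{-8/5}$ and $Q^{-2/5}$. With
$J=2^{j-1}$, van der Corput's estimate \cite[Theorems 5.9 and 5.13]{titch}
gives
$$
\sum_v\exp\Big(\frac{2\pi ihT}{\log v}\Big)\ll_{\eta,M}
Q\mu^{1/(2J-2)}+Q^{1-2/J}\mu^{-1/(2J-2)}.
$$
Both terms save a power of $Q$, and the claim follows from the
Erd\H{o}s--Tur\'an inequality.

For $Q<q\le2Q$ we have $W(q)\ll\exp(-\|T/\log q\|\log Q)$, where $\|\cdot\|$ is
the distance to the nearest integer. Sum this majorant over all integers in
$(Q,2Q]$ coprime to $M$. By Koksma's inequality,
$$
\sum_{Q<q\le2Q}\frac{W(q)}q\ll\frac{\phi(M)}{M\log Q}+O_{\eta,M}(Q^{-c}).
$$
The dyadic ranges together contribute $O_\eta(\phi(M)/M)+o(1)$. Finally,
$\phi(M)/M$ can be made arbitrarily small.
\end{proof}

Since $R(N)$ divides $\ord_N(A)$, Theorem \ref{t:index} is a consequence of
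the following.

\begin{prop}\label{p:index}
Assume GRH. For each $\epsilon>0$, almost all $N\le x$ satisfy
$\lambda_\chi(N)/R(N)\le T^\epsilon$.
\end{prop}

\begin{proof}
{\em First step:} Call $p$ \emph{regular} if it is good and $i(p)\le\log p$.
By Proposition \ref{p:primes} there are $O(xy/\log^2x)$ other primes up to
$x$, so the sum of their reciprocals converges. Let $N_1$ be the product of
the distinct regular primes dividing $N$. It follows that the upper density
of the $N$ with $N/N_1>K$ tends to zero as $K\to\infty$. Since
$\lambda_\chi(N)\le(N/N_1)^2\lambda_\chi(N_1)$, it is enough to prove the
assertion for the integer
$$
I(N)=\lambda_\chi(N_1)/R(N_1).
$$
We discard the $O(x/y)$ integers $N\le x$ with a prime factor above $x/z$.

{\em Second step:} Let $l\mid k$ be powers of a prime $q$, with $l>1$. Let
$U(k,l)$ be the sum of $1/p$ over the regular $p\le x$ with $k\mid n_p$ and
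$l\mid i(p)$. For $t\ge k^6$, Lemma \ref{l:cheb} shows that there are
$O(\pi(t)/(kl))$ such primes up to $t$. Those below $k^6$ contribute
$O((\log k)/k)$, and by regularity there are none unless $l\le6\log k$. Thus
\begin{equation}\label{e:U}
U(k,l)\ll\frac y{kl}+\frac{\log k}k\mathbf 1_{l\le6\log k}.
\end{equation}

Let $\Ss_k$ be the set of regular $p\le z$ with $k\mid r(p)$. We claim that
\begin{equation}\label{e:Sk}
\sum_{p\in\Ss_k}\frac1p\ge\frac{cy}k-O(1)
\end{equation}
for some $c=c(A)>0$. We may assume that $k\le y$. Let $l_0$ be the least power
of $q$ exceeding a large constant $C$, and put $k'=kl_0/q\le Ck$. If
$k'\mid n_p$ and $l_0\nmid i(p)$, then $k\mid r(p)$. By \eqref{e:mertens}, the
sum in \eqref{e:Sk} is therefore at least $3y/(4k')-U(k',l_0)-O(1)$. For large
$C$ the claim follows from \eqref{e:U}.

{\em Third step:} Suppose that a power $l>1$ of $q$ divides $I(N)$. Let $k$ be
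the exact power of $q$ dividing $\lambda_\chi(N_1)$. Then $l\mid k$, some
$p\mid N_1$ has $k\mid n_p$ and $l\mid i(p)$, and $N$ has no prime factor in
$\Ss_k$. As $x/p\ge z$, the bounds \eqref{e:sieve} and \eqref{e:Sk} show that
the number of such $N$ is
$$
\ll x\sum_kU(k,l)\exp(-cy/k).
$$
Since $t\exp(-ct)\ll\min(t,1/t)$, we deduce from \eqref{e:U} that
\begin{equation}\label{e:div}
\frac1x|\{N:l\mid I(N)\}|\ll\frac{W(q)}l+\theta(l).
\end{equation}
Here $\theta(l)$ is the sum of $(\log k)/k$ over the powers $k$ of $q$ with
$l\mid k$ and $l\le6\log k$. Only finitely many primes $k$ appear in these
sums, and the sum of $(\log k)^2/k$ over higher prime powers converges. Hence
$\sum_l\Lambda(l)\theta(l)<\infty$.

{\em Fourth step:} Fix $0<\eta<1$. By \eqref{e:div} and Lemma \ref{l:W},
$I(N)$ has no prime factor above $T^\eta$ for almost all $N\le x$. By
\eqref{e:div} again, the part of $I(N)$ composed of primes up to $T^\eta$ has
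a logarithm of mean
$$
\ll1+\sum_{q\le T^\eta}\frac{\log q}q\ll1+\eta\log T.
$$
So the proportion of $N\le x$ with $I(N)>T^\epsilon$ is
$O(\eta/\epsilon)+o(1)$. Now let $\eta\to0$.
\end{proof}

\subsection{The Gaussian law}

\begin{proof}[Proof of Theorem \ref{t:clt}]
{\em First step: reduction to $\lambda_\chi$.} By Lemma \ref{l:structure},
$$
\frac{N_0^{\kappa-1}R(N)}{\gcd(N_0,R(N))}\le\ord_{N_0}(A)\le wN_0^{\kappa-1}R(N).
$$
A prime $q$ in the greatest common divisor divides $N$, and also divides $n_p$
for another prime $p\mid N$. By \eqref{e:bt}, the mean of
$\log\gcd(N_0,R(N))$ is therefore bounded by a constant times
\begin{equation}\label{e:min}
\sum_q\frac{\log q}q\min\Big(1,\frac yq\Big)\ll\log y.
\end{equation}
Also, $|\log\prod_{p\mid N_0}(n_p/p)|$ has bounded mean. Let $\omega_k$ be the
number of $p\mid N_0$ with $k\mid n_p$. Using \eqref{e:N0} and Proposition
\ref{p:index}, we find that for almost all $N\le x$ the number
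$\log(N^\kappa/\ord_N(A))$ is within $O(\log^2y)$ of
$$
\log\frac{\prod_{p\mid N_0}n_p}{\lambda_\chi(N_0)}
=\sum_k\Lambda(k)(\omega_k-1)_+.
$$

We have $(\omega_k-1)_+\le\binom{\omega_k}2$, which has mean $O(y^2/k^2)$ by
\eqref{e:bt}. So the terms with $k>y^2$ have bounded mean in total. For
$k\le y^2$, leaving the primes $p>z$ out of $\omega_k$ changes the sum by
$O(\log^2y)$ in mean, by \eqref{e:mertens}.

Since $\log z/\log x\to0$, the Kubilius model \cite[Chapter 3]{elliott}
applies. It says that the indicators of the events $p\mid N$, for $p\le z$,
are within $o(1)$ in total variation of independent Bernoulli variables
$\xi_p$ with means $1/p$. It is thus enough to prove the limit law for
$$
Y=\sum_{k\le y^2}\Lambda(k)(\omega_k-1)_+,\qquad\text{where now }
\omega_k=\sum_{\substack{p\le z\ \mathrm{good}\\ k\mid n_p}}\xi_p.
$$
Below, $p$ runs over the good primes up to $z$. By \eqref{e:mertens},
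\begin{equation}\label{e:mean}
S_k:=\E\,\omega_k=\frac{y+O(\log y)}{\phi(k)}\qquad(2\le k\le y^4).
\end{equation}

{\em Second step: the mean.} Put $g(t)=t-1+\exp(-t)$, so that $0\le g'\le1$
and $g(t)\le t^2/2$ for $t\ge0$. For a prime power $k\le y^2$,
$$
\E(\omega_k-1)_+=S_k-1+\prod_{p:\,k\mid n_p}\Big(1-\frac1p\Big)
=g\Big(\frac y{\phi(k)}\Big)+O\Big(\frac{\log y}k\Big).
$$
Hence $\E Y=\sum_{k}\Lambda(k)g(y/\phi(k))+O(\log^2y)$, the sum being over all
$k$. For $k=q^j$,
$$
g\Big(\frac y{\phi(k)}\Big)-g\Big(\frac yk\Big)
=\frac y{k(q-1)}\big(1+O(\exp(-y/k))\big).
$$
Summed with weight $\Lambda(k)$, these differences give $(c_0+1)y+O(\log y)$,
by \eqref{e:min}. Next, with $\Gamma(\cdot)$ the gamma function and
$\zeta(\cdot)$ the Riemann zeta function, Mellin inversion gives
$$
\sum_k\Lambda(k)g\Big(\frac yk\Big)
=-\frac1{2\pi i}\int_{\operatorname{Re}v=3/2}
\Gamma(-v)\frac{\zeta'}\zeta(v)\,y^v\,dv.
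$$
Move the contour to $\operatorname{Re}v=1/4$. The double pole at $v=1$
contributes $y(\log y-1)$. By the Riemann hypothesis and the exponential decay
of the gamma function, the zeros and the new contour contribute $O(y^{1/2})$.
Therefore
$$
\E Y=y\log y+c_0y+O(y^{1/2}).
$$

{\em Third step: the linear part.} Write $Y=H+Z$, where
$$
H=\sum_{k\le y}\Lambda(k)\omega_k=\sum_ph(p)\xi_p,\qquad
h(p)=\sum_{k\le y,\ k\mid n_p}\Lambda(k).
$$
Expand the square and use \eqref{e:mean}. This gives
$$
\sum_p\frac{h(p)^2}p\sim y\bigg(\Big(\sum_{q\le y}\frac{\log q}q\Big)^2
+\sum_{q\le y}\frac{\log^2q}q\bigg)\sim\frac32y\log^2y,
$$
and in the same way $\sum_ph(p)^3/p\ll y\log^3y$. Since $h(p)\le\log(p+1)$, we
also have $\sum_ph(p)^2/p^2\ll1$. Thus $\var H\sim\frac32y\log^2y$, and $H$ is
asymptotically normal by Lyapunov's theorem.

{\em Fourth step: the remainder.} It remains to show that
$\var Z=o(y\log^2y)$, where
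$$
Z=-\sum_{k\le y}\Lambda(k)\mathbf 1_{\omega_k>0}
+\sum_{y<k\le y^2}\Lambda(k)(\omega_k-1)_+.
$$
Let $\partial_pZ$ be the change in $Z$ when $\xi_p$ is switched from $0$ to $1$.
The Efron--Stein inequality \cite[Theorem 3.1]{blm} gives
$\var Z\le\sum_p\E(\partial_pZ)^2/p$.

The term of index $k$ can change only if $k\mid n_p$, and then by at most
$\Lambda(k)$. For $k\le y$ a change requires $\omega_k-\xi_p=0$, which has
probability $\ll\exp(-S_k)\ll k/y$. For $k>y$ it requires $\omega_k-\xi_p\ge1$,
which has probability at most $S_k\ll y/k$. Put $b_k=\min(k/y,y/k)^{1/2}$. By
Minkowski's inequality and \eqref{e:mean},
\begin{align*}
\var Z&\ll\sum_p\frac1p\Big(\sum_{k\le y^2,\ k\mid n_p}\Lambda(k)b_k\Big)^2\\
&\ll y\Big(\sum_{k\le y^2}\frac{\Lambda(k)b_k}k\Big)^2
+y\sum_{k\le y^2}\frac{\Lambda(k)b_k\log k}k.
\end{align*}
The two terms come from pairs of coprime prime powers and from pairs of powers
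of the same prime. Chebyshev's bound gives $\sum_k\Lambda(k)b_k/k\ll1$, so
$\var Z\ll y\log y$. This completes the proof.
\end{proof}

\end{document}
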